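\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Discrete Carleman estimates and the stability threshold of finite element methods for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite elements of degree $p$ for the Helmholtz equation with impedance boundary condition. On a convex polytope, the discrete inf-sup constant is at least of order $1/k$ on all shape-regular meshes as long as $k^{2p+1}h^{2p}$ is bounded. Examples on quasi-uniform meshes show that this condition cannot be weakened. Nevertheless, the Galerkin system remains uniquely solvable whenever $k^{4p+1}h^{4p}$ is small, on every Lipschitz polytope and even for trapping coefficients. The main tool is a discrete Carleman estimate with boundary terms, whose large parameter is tied to both $h$ and $k$.
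\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}
Let $d\in\{2,3\}$, let $\Omega\subset\R^d$ be a bounded Lipschitz polytope with boundary $\Gamma$ and outward normal $\nu$, and let $k\geq1$. This work concerns the finite element approximation of
\begin{equation}\label{eq:helm}
\begin{cases}
-\Delta u-k^2nu=f,&\text{in }\Omega,\\
\partial_\nu u-iku=0,&\text{on }\Gamma,
\end{cases}
\end{equation}
where $n$ is real and bounded. The second equation is the time-harmonic form of the dynamic boundary condition $\partial_ty+\partial_\nu y=0$. Problem \eqref{eq:helm} is well posed because a solution with $f=0$ has zero Cauchy data, and hence vanishes by unique continuation. When $n\equiv1$ and $\Omega$ is convex, its inf-sup constant is of order $1/k$, see \cite{Mel}.

Finite element functions do not have the unique continuation property in general \cite{CMS}, and the Galerkin matrix of \eqref{eq:helm} can be singular \cite{BSTV}. One therefore asks how the mesh size $h$ must depend on $k$. For uniform meshes in one dimension, Ihlenburg and Babu\v{s}ka \cite{IB} proved that a fixed number of points per wavelength suffices for an inf-sup constant of order $1/k$. They also showed that, for elements of degree $p$, the pollution error is measured by
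\begin{equation}\label{eq:X}
X:=k(kh)^{2p}.
\end{equation}

On general meshes, the theory rests on the duality argument of Schatz \cite{Sch} and its refinements. Melenk and Sauter \cite{MS} obtained quasi-optimality when $k(kh)^p$ is small. Wu \cite{Wu} for $p=1$, and Du and Wu \cite{DW} for general $p$ on smooth domains, proved solvability and stability when $X$ is sufficiently small. Corner singularities are treated in \cite{CN}. Galkowski and Spence \cite{GS} covered general Helmholtz problems when $(kh)^{2p}C_{\rm sol}$ is small, where $C_{\rm sol}\gtrsim k$ is the normalized norm of the continuous solution operator. In \cite{AGS} this condition is relaxed away from the trapped rays. For trapping coefficients $C_{\rm sol}$ can grow exponentially along a sequence of frequencies \cite{Ral}, and at those frequencies these results require exponentially small elements. A different approach is the algorithm of \cite{BSTV}, which can certify a given planar mesh.

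To our knowledge, the following questions have remained open.
\begin{enumerate}
\item[(Q1)] Which condition on $h$ is necessary and sufficient for stability on all shape-regular meshes? Is it enough that $kh$ be small, as in \cite{IB}?
\item[(Q2)] Is the Galerkin system solvable on all such meshes when $X$ is large?
\item[(Q3)] For trapping coefficients, does a polynomial condition on $h$ ensure solvability at every frequency?
\end{enumerate}
We settle (Q1) and (Q3), and we answer (Q2) affirmatively for $X\le c\sqrt k$.

Our approach comes from control theory. Boyer, Hubert and Le Rousseau \cite{BHL} proved Carleman estimates for finite differences in which the large parameter is connected to the mesh size. Lecaros, Morales, P\'erez and Zamorano \cite{LMPZ} obtained such an estimate for the heat equation with dynamic boundary conditions. They impose no boundary condition on the discrete function, keep all boundary terms, and treat these terms with the boundary equation. We apply the same principle to \eqref{eq:helm}. For parabolic schemes with $P_1$ elements, L\"u and Wang \cite{LW} recently derived discrete Carleman estimates from continuous ones, by means of reconstructions and weighted error estimates. Our proof is a transfer of this kind. It also uses the elliptic reconstruction of \cite{MN}, the superapproximation property of \cite{NS}, and a smoothing argument in the spirit of \cite{DW,GS}.

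\subsection{Discrete settings}
Fix $p\geq1$. We consider conforming meshes of $\Omega$ made either of simplices or of rectangular boxes. Each element $K$ has diameter $h_K\le h$ and contains a ball of radius $h_K/\sigma$. Quasi-uniformity is not assumed. We denote by $V_h\subset H^1(\Omega)$ the complex Lagrange space of type $P_p$ on simplices and $Q_p$ on boxes, and by $I_h$ the nodal interpolation operator.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, with a subscript $\Gamma$ on the boundary. Functions in $L^2(\Omega)$ are extended by zero. Set
\[
b(u,v):=\int_\Omega\nabla u\cdot\nabla\bar v-k^2nu\bar v,\qquad B(u,v):=b(u,v)-ik(u,v)_\Gamma,
\]
and $\|v\|_{H^1_k(G)}^2:=\int_G|\nabla v|^2+k^2|v|^2$, where $G=\Omega$ unless stated otherwise. The Galerkin problem is to find $u_h\in V_h$ such that
\begin{equation}\label{eq:gal}
B(u_h,v_h)=(f,v_h),\qquad\forall v_h\in V_h.
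\end{equation}
It is uniquely solvable if and only if the discrete inf-sup constant
\[
\gamma_h:=\inf_{u_h\in V_h\setminus\{0\}}\ \sup_{v_h\in V_h\setminus\{0\}}\frac{|B(u_h,v_h)|}{\|u_h\|_{H^1_k}\|v_h\|_{H^1_k}}
\]
is positive. The constants $c$, $C$ and those implied by $\lesssim$ depend only on $\Omega$, $p$, $\sigma$ and $n$.

\subsection{Main results}
Choose a ball $O\supset\overline\Omega$, a point $x_0$ at distance at least $1$ from $O$, and a real function $\varphi\in C_c^\infty(\R^d)$ equal to $|x-x_0|^2/2$ on $O$. For each face $\Sigma$ of $\Omega$, let $s_\Sigma$ be the signed distance to the hyperplane containing $\Sigma$. For $\tau\geq1$ we define
\[
\lambda:=k+\tau,\qquad w:=e^{\tau\varphi},\qquad\psi:=\sum_\Sigma\frac1{\cosh(\lambda s_\Sigma)}.
\]
The function $\psi$ is bounded, it is at least $1$ on $\Gamma$, and it is concentrated in layers of width $1/\lambda$. Our first result is a Carleman estimate, in which any $k\geq0$ is allowed.

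\begin{theorem}\label{th:carleman}
Let $n\in W^{p,\infty}(\R^d)$ be real. There exist $C,\epsilon_0>0$ and $C_n\geq1$ with the following property. Let $k\geq0$ and $\tau\geq1$ satisfy
\begin{equation}\label{eq:range}
\lambda(\lambda h)^{2p}\le\epsilon_0\tau^{1/2},
\end{equation}
and assume that $n\equiv1$ or $\tau\geq C_nk$. If $u_h\in V_h$, $f\in L^2(\Omega)$ and $g\in L^2(\Gamma)$ satisfy
\begin{equation}\label{eq:res}
b(u_h,v_h)=(f,v_h)+(g,v_h)_\Gamma,\qquad\forall v_h\in V_h,
\end{equation}
then, with $\beta:=\|wu_h\|_\Gamma+\lambda^{-1}\|wg\|_\Gamma$,
\begin{equation}\label{eq:carleman}
\tau\lambda^2\|wu_h\|^2+\tau\|w\nabla u_h\|^2\le C\left(\|wf\|^2+\tau\lambda^2\beta^2+\tau\lambda^{5/2}\beta\,\|w\psi u_h\|\right).
\end{equation}
\end{theorem}

Two features of this estimate matter for the application.
\begin{enumerate}
\item In \cite{BHL,LMPZ} the mesh bounds the Carleman parameter from above. Condition \eqref{eq:range} also bounds it from below: for $\tau\le k$ it amounts to $\tau\geq CX^2$. The weight must be strong enough to absorb the pollution error.
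\item No elliptic regularity in $\Omega$ is used. We reconstruct $u_h$ in the whole space, and the effect of the corners is contained in $\beta$.
\end{enumerate}

The impedance condition controls $\beta$, and this leads to our second result.

\begin{theorem}\label{th:stab}
There exist $c,C>0$ such that the following statements hold for all $k\geq1$.
\begin{enumerate}
\item[(a)] If $n\equiv1$ and $k^{4p+1}h^{4p}\le c$, then $\gamma_h\geq ck^{-2}e^{-CX^2}$. If moreover $\Omega$ is convex, then
\[
\gamma_h\geq ck^{-1}e^{-CX^2}.
\]
\item[(b)] If $n\in W^{p,\infty}(\R^d)$ and $k^{4p+1}h^{4p}\le c$, then $\gamma_h\geq e^{-Ck}$.
\item[(c)] If $n\in L^\infty(\Omega)$ and $h\le ck^{-\frac43-\frac1{3p}}$, then $\gamma_h\geq e^{-Ck^{4/3}}$.
\end{enumerate}
In each case \eqref{eq:gal} is uniquely solvable.
\end{theorem}

Let us compare this with earlier work.
\begin{enumerate}
\item For $p=1$, the condition for solvability improves from $h\le ck^{-3/2}$ to $h\le ck^{-5/4}$.
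\item When $X$ is bounded, (a) matches the continuous bounds of \cite{Mel} for convex domains and of \cite{Spe} for Lipschitz domains.
\item Statements (b) and (c) are discrete counterparts of the resolvent bounds of Burq \cite{Burq} and of Klopp--Vogel \cite{KV} and Shapiro \cite{Sha}. They hold at every frequency, with a mesh condition that does not involve $C_{\rm sol}$.
\end{enumerate}

The third result shows that the mesh itself can trap waves, so that an exponential loss in (a) is unavoidable.

\begin{theorem}\label{th:trap}
Let $\Omega=(-1,1)^d$ and $n\equiv1$. Consider either $Q_p$ elements, with $p\geq1$ and $d\in\{2,3\}$, or $P_1$ elements with $d=2$. There exist $\sigma_0,c_0,X_0,c,C>0$ such that, whenever $kh\le c_0$ and $X\geq X_0$, there is a mesh with shape constant $\sigma_0$ and element diameters in $[ch,h]$ for which
\[
\gamma_h\le Ck^{-1}e^{-cX}.
\]
\end{theorem}

The construction uses the resonance mechanism of von Neumann and Wigner \cite{vNW}, with the local dispersion error in the role of the potential. Oscillating coefficients are known to have a similar effect on the continuous problem \cite{GrS}. Trapping by non-uniform grids was described in \cite{MZ} for wavelengths comparable to $h$, whereas here $kh$ may tend to zero. Theorems \ref{th:stab}(a) and \ref{th:trap} immediately give the answer to (Q1).

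\begin{corollary}\label{cor}
In the setting of Theorem \ref{th:trap}, let $k_m\to\infty$ and $k_mh_m\le c_0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is $c>0$ such that, for all large $m$, one has $\gamma_h\geq c/k_m$ at $k=k_m$ on every mesh of size at most $h_m$ and shape constant $\sigma_0$.
\item[(ii)] The sequence $k_m^{2p+1}h_m^{2p}$ is bounded.
\end{enumerate}
The implication from (ii) to (i) holds on every convex polytope, for all $p$ and $\sigma$.
\end{corollary}

Section \ref{sec:prel} collects weighted estimates, and Theorem \ref{th:carleman} is proved in Section \ref{sec:carleman}. Theorems \ref{th:stab} and \ref{th:trap} are proved in Section \ref{sec:stab}, and Section \ref{sec:com} lists what remains open. A one-dimensional construction is postponed to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Weighted norms and interpolation}
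By a \emph{weight} we mean one of the functions $w$, $w^{-1}$, $w\psi$, $w^{-1}\psi$. In this section and in Steps 1 and 2 below, $w$ may also be replaced by the constant $1$. Every weight $\varpi$ is smooth, positive and bounded, and it satisfies
\begin{equation}\label{eq:weight}
|\nabla\varpi|\le C_0\lambda\varpi,\qquad|D^2\varpi|\le C_0\lambda^2\varpi,
\end{equation}
with $C_0\geq1$ independent of $k$ and $\tau$. Let $\mu:=\Lambda\lambda$, where $\Lambda\geq2C_0$ will be fixed later, and assume $\mu h\le1$. The constants in this section do not depend on $\Lambda$. With $\Omega':=\R^d\setminus\overline\Omega$, we set
\[
\|v\|_{j,\varpi}^2:=\sum_{|\alpha|\le j}\mu^{-2|\alpha|}\int_{\Omega\cup\Omega'}\varpi^2|\partial^\alpha v|^2.
\]
Derivatives are taken separately in $\Omega$ and $\Omega'$. We write $\|v\|_{j,\varpi,\Omega}$ when the integral is restricted to $\Omega$.

\begin{lemma}\label{lem:tools}
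The following estimates hold for every weight $\varpi$.
\begin{enumerate}
\item[(i)] $\|\varpi v\|_\Gamma\lesssim\mu^{1/2}\|v\|_{1,\varpi,\Omega}$.
\item[(ii)] There is a linear extension $\mathcal E:H^1(\Omega)\to H^1(\R^d)$ with $\|\mathcal Ev\|_{1,\varpi}\lesssim\|v\|_{1,\varpi,\Omega}$.
\item[(iii)] $\|v-I_hv\|_{1,\varpi,\Omega}\lesssim(\mu h)^j\|v\|_{j+1,\varpi,\Omega}$ for $1\le j\le p$.
\item[(iv)] If $\theta$ is Lipschitz and $v_h\in V_h$, then on each element $K$,
\[
h_K^{-1}\|(1-I_h)(\theta v_h)\|_{L^2(K)}+\|\nabla(1-I_h)(\theta v_h)\|_{L^2(K)}\lesssim\|\nabla\theta\|_{L^\infty(K)}\|v_h\|_{L^2(K)}.
\]
In particular, $\|(1-I_h)(w^2v_h)\|_{1,w^{-1},\Omega}\lesssim\Lambda^{-1}\|wv_h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, a weight varies by a bounded factor over distances of order $1/\mu$, and hence on each element. For (i), apply the inequality $\|v\|_\Gamma^2\lesssim\|v\|_{L^2(\Omega)}\|v\|_{H^1(\Omega)}$ to $\varpi v$. For (ii), extend by reflection in Lipschitz charts and cut off at distance $c/\mu$ from $\Omega$. The reflections move the relevant points by $O(1/\mu)$, and the cutoff has gradient $O(\mu)$. Statement (iii) follows from the elementwise interpolation estimates \cite{Cia}, since $H^2\subset C^0$ for $d\le3$.

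The left-hand side in (iv) does not change if a constant is subtracted from $\theta$. We may thus assume $\|\theta\|_{L^\infty(K)}\lesssim h_K\|\nabla\theta\|_{L^\infty(K)}$, and the estimate follows from inverse inequalities on $K$. For $\theta=w^2$ it gives the factor $\lambda h+\lambda/\mu\le2/\Lambda$.
\end{proof}

\subsection{Estimates for the resolvent}
On $L^2(\R^d)$ we define
\[
R:=(-\Delta+\mu^2)^{-1},\qquad N:=\mu^2+k^2n,\qquad T:=RN,\qquad L:=\Delta+k^2n=N-R^{-1}.
\]

\begin{lemma}\label{lem:R}
For every weight $\varpi$ and $0\le j\le p$,
\[
\|Rv\|_{j+2,\varpi}\lesssim\mu^{-2}\|v\|_{j,\varpi},\qquad\|Tv\|_{j+2,\varpi}\lesssim\|v\|_{j,\varpi},\qquad v\in H^j(\R^d).
\]
In particular, $\|T^pv\|_{p+1,\varpi}\lesssim\|\varpi v\|$ for $v\in L^2(\R^d)$.
\end{lemma}

\begin{proof}
Set $a(v,z):=\int_{\Omega\cup\Omega'}\nabla v\cdot\nabla\bar z+\mu^2v\bar z$. Since $2C_0\lambda\le\mu$, Young's inequality gives
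\begin{equation}\label{eq:coercive}
\re a(z,\varpi^2z)\geq\tfrac12\mu^2\|z\|_{1,\varpi}^2,\qquad z\in H^1(\Omega\cup\Omega').
\end{equation}
For $z=Rv$ the left-hand side equals $\re(v,\varpi^2z)$, so $\|z\|_{1,\varpi}\lesssim\mu^{-2}\|\varpi v\|$. The second derivatives are estimated from $\|D^2(\varpi z)\|=\|\Delta(\varpi z)\|$, the equation $\Delta z=\mu^2z-v$ and \eqref{eq:weight}. This proves the bound for $R$ when $j=0$, and the other cases follow because $R$ commutes with derivatives. Finally, $\|Nv\|_{j,\varpi}\lesssim\mu^2\|v\|_{j,\varpi}$ for $j\le p$.
\end{proof}

\section{Proof of Theorem \ref{th:carleman}}\label{sec:carleman}
We translate the coordinates so that $x_0=0$. We write $u$ for $u_h$ extended by zero, and we use the notation
\[
Y:=\|wu\|,\quad Y_\Gamma:=\|w\psi u\|,\quad F:=\lambda^{-2}\|wf\|,\quad D:=F+\lambda^{-1/2}\beta,\quad\epsilon:=(\lambda h)^p.
\]
By \eqref{eq:range}, $\epsilon^2\le\epsilon_0$. Hence, once $\Lambda$ is fixed, $\mu h$ can be made small by decreasing $\epsilon_0$. The proof has five steps.

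\subsection{Step 1: Reconstruction in the whole space}
Define
\[
U:=R(Nu+f)\in H^2(\R^d),\qquad e:=U-u,\qquad E:=\|e\|_{1,w}.
\]
Then
\begin{equation}\label{eq:U}
LU=Ne-f,\qquad\|U\|_{2,w}\lesssim Y+F,\qquad\|U\|_{2,w\psi}\lesssim Y_\Gamma+F.
\end{equation}
For $v\in H^1(\Omega\cup\Omega')$, let $v|_\Gamma$ be the interior trace, and let $[v]$ be the interior trace minus the exterior one. Thus $[e]=-u|_\Gamma$. Green's formula gives $a(U,v)=(Nu+f,v)+(\partial_\nu U,[v])_\Gamma$. If $v|_\Omega\in V_h$, then \eqref{eq:res} reads $a(u,v)=(Nu+f,v)+(g,v)_\Gamma$. Subtracting, we obtain
\begin{equation}\label{eq:orth}
a(e,v)=(\partial_\nu U,[v])_\Gamma-(g,v)_\Gamma\qquad\text{whenever }v|_\Omega\in V_h.
\end{equation}

\subsection{Step 2: Estimate of the reconstruction error}
\begin{lemma}\label{lem:E}
If $\Lambda$ is large enough, and then $\epsilon_0$ is small enough, we have
\begin{equation}\label{eq:E}
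E^2\lesssim\epsilon^2Y^2+D^2+\lambda^{-1/2}\beta Y_\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega$ write $e=\eta+\xi$, with $\eta:=U-I_hU$ and $\xi:=I_hU-u\in V_h$. Put $H:=\|\eta\|_{1,w,\Omega}$ and
\[
\varsigma:=w^2\eta+(1-I_h)(w^2\xi)\in H^1(\Omega),\qquad v:=w^2e-\mathcal E\varsigma.
\]
Then $v|_\Omega=I_h(w^2\xi)\in V_h$ and $[v]=-w^2u|_\Gamma$. By \eqref{eq:orth},
\[
a(e,w^2e)=a(e,\mathcal E\varsigma)-(\partial_\nu U,w^2u)_\Gamma-(g,v)_\Gamma.
\]
Lemma \ref{lem:tools} gives $\|\mathcal E\varsigma\|_{1,w^{-1}}\lesssim H+\Lambda^{-1}E$ and $\|w^{-1}v\|_\Gamma\lesssim\mu^{1/2}(E+H)$. Since $\psi\geq1$ on $\Gamma$, Lemma \ref{lem:tools}(i) and \eqref{eq:U} give $\|w\partial_\nu U\|_\Gamma\lesssim\mu^{3/2}(Y_\Gamma+F)$. Using \eqref{eq:coercive} and dividing by $\mu^2$, we find
\[
E^2\lesssim EH+\Lambda^{-1}E^2+\lambda^{-1/2}\beta\,(Y_\Gamma+F+E+H),
\]
with a constant independent of $\Lambda$. We now fix $\Lambda$ so large that the second term is absorbed. From here on $\mu$ and $\lambda$ are comparable, and
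\begin{equation}\label{eq:E1}
E^2\lesssim H^2+D^2+\lambda^{-1/2}\beta Y_\Gamma.
\end{equation}
To estimate $H$, we iterate the identity $U=TU+(Rf-Te)$:
\[
U=T^pU+\sum_{j=0}^{p-1}T^j(Rf-Te).
\]
By Lemma \ref{lem:R}, the first term is $O(Y+F)$ in $\|\cdot\|_{p+1,w}$ and the sum is $O(F+E)$ in $\|\cdot\|_{2,w}$. Lemma \ref{lem:tools}(iii) yields $H\lesssim\epsilon(Y+F)+\lambda h(F+E)$. We insert this in \eqref{eq:E1} and absorb the term $(\lambda h)^2E^2$.
\end{proof}

\subsection{Step 3: Conjugation}
The source $Ne$ in \eqref{eq:U} is not small enough in $L^2$, so we correct $U$. Define
\[
\widetilde U:=U+\sum_{j=1}^pT^je\in H^2(\R^d).
\]
Since $LT^je=NT^je-NT^{j-1}e$, the sum telescopes. Together with Lemma \ref{lem:R} and \eqref{eq:U}, this gives
\begin{equation}\label{eq:Ut}
L\widetilde U=NT^pe-f,\qquad\|\widetilde U-u\|_{1,w}\lesssim E,\qquad\|\widetilde U\|_{1,w\psi}\lesssim Y_\Gamma+F.
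\end{equation}
Fix a real function $\chi\in C_c^\infty(O)$ equal to $1$ near $\overline\Omega$, and set $W:=w\chi\widetilde U$. Then
\[
wL(\chi\widetilde U)=SW+AW,\qquad S:=\Delta+\tau^2|x|^2+k^2n,\qquad A:=-\tau(2x\cdot\nabla+d).
\]
Integration by parts gives $\re(AW,W)=0$ and
\begin{align*}
\re(SW,AW)&=2\tau\|\nabla W\|^2+\tau\int(2\tau^2|x|^2+k^2x\cdot\nabla n)|W|^2,\\
(SW,W)&=-\|\nabla W\|^2+\int(\tau^2|x|^2+k^2n)|W|^2.
\end{align*}
With the multiplier $M:=AW+\tau W$, it follows that
\[
\re(wL(\chi\widetilde U),M)=\|AW\|^2+\tau\|\nabla W\|^2+\tau\int\big(3\tau^2|x|^2+k^2(n+x\cdot\nabla n)\big)|W|^2.
\]
Take $C_n^2:=1+\|n+x\cdot\nabla n\|_{L^\infty(O)}$ and recall that $|x|\geq1$ on $O$. Under either hypothesis of the theorem, the coefficient in the last integral is at least $\tau^2+k^2\geq\lambda^2/2$. Therefore
\begin{equation}\label{eq:mult}
\|M\|^2+\tau\lambda^2\|W\|^2\lesssim\re(wL(\chi\widetilde U),M).
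\end{equation}

\subsection{Step 4: Estimate of the right-hand side}
We have $L(\chi\widetilde U)=\chi NT^pe-f+[\Delta,\chi]\widetilde U$. The commutator is supported in $\Omega'$, where $u=0$. By \eqref{eq:Ut},
\begin{equation}\label{eq:easy}
|(w(-f+[\Delta,\chi]\widetilde U),M)|\lesssim(\lambda^2F+\lambda E)\|M\|.
\end{equation}
It remains to estimate $J:=(w\chi NT^pe,M)$. Let $z:=T^pR(N\chi wM)$. The adjoint of $T$ is $NR$, so $J=(e,(-\Delta+\mu^2)z)$. Lemma \ref{lem:R} gives
\begin{equation}\label{eq:z}
\|z\|_{p+1,w^{-1}}\lesssim\|M\|,\qquad\|z\|_{2,w^{-1}\psi}\lesssim\|\psi M\|.
\end{equation}
Set $z':=\mathcal E(z|_\Omega-I_hz)$, so that $\|z'\|_{1,w^{-1}}\lesssim\epsilon\|M\|$ by Lemma \ref{lem:tools}. The function $z-z'$ has no jump across $\Gamma$, and its restriction to $\Omega$ belongs to $V_h$. Green's formula and \eqref{eq:orth} yield
\[
J=a(e,z)+(u,\partial_\nu z)_\Gamma=a(e,z')+(g,z')_\Gamma-(g,z)_\Gamma+(u,\partial_\nu z)_\Gamma.
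\]
We bound the first two terms with the estimate for $z'$, and the last two with the second estimate in \eqref{eq:z}. Using Lemma \ref{lem:tools}(i), we get
\[
|J|\lesssim\lambda^2\epsilon(E+D)\|M\|+\lambda^{3/2}\beta\|\psi M\|.
\]
Moreover, $\|\psi M\|\lesssim\tau\lambda\|\widetilde U\|_{1,w\psi}\lesssim\tau\lambda(Y_\Gamma+F)$. Combining these bounds with \eqref{eq:mult}, \eqref{eq:easy} and Young's inequality, we obtain
\begin{equation}\label{eq:W}
\tau\lambda^2\|W\|^2\lesssim\lambda^4F^2+\lambda^2E^2+\lambda^4\epsilon^2(E+D)^2+\tau\lambda^{5/2}\beta(Y_\Gamma+F).
\end{equation}

\subsection{Step 5: Back to the discrete function}
Since $\chi u=u$, \eqref{eq:Ut} gives $Y\lesssim\|W\|+E$. Hence \eqref{eq:W} and \eqref{eq:E} imply
\[
Y^2\lesssim\frac{\lambda^2}\tau F^2+\Big(1+\frac{\lambda^2\epsilon^2}\tau\Big)\big(\epsilon^2Y^2+D^2+\lambda^{-1/2}\beta Y_\Gamma\big)+\lambda^{1/2}\beta(Y_\Gamma+F).
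\]
Condition \eqref{eq:range} states that $\lambda\epsilon^2\le\epsilon_0\tau^{1/2}$. For $\epsilon_0\le1$ it gives
\[
\Big(1+\frac{\lambda^2\epsilon^2}\tau\Big)\epsilon^2\le2\epsilon_0,\qquad1+\frac{\lambda^2\epsilon^2}\tau\le2\lambda.
\]
For $\epsilon_0$ small, the term in $Y^2$ is therefore absorbed. Furthermore, $\lambda D^2+\lambda^{1/2}\beta F\lesssim\lambda F^2+\beta^2$ and $\lambda\le\lambda^2/\tau$. We conclude that
\[
Y^2\lesssim\frac{\lambda^2}\tau F^2+\beta^2+\lambda^{1/2}\beta Y_\Gamma.
\]
This is the bound for the first term of \eqref{eq:carleman}. The bound for the gradient follows from it, from \eqref{eq:E}, and from $\|w\nabla u_h\|\lesssim\lambda(\|U\|_{1,w}+E)\lesssim\lambda(Y+F+E)$. \qed

\section{Stability of the Galerkin system}\label{sec:stab}

\subsection{The boundary layer of a convex polytope}
In general we only know that $\|\psi u_h\|\lesssim\|u_h\|$. Convexity allows a better estimate.

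\begin{lemma}\label{lem:layer}
Let $\Omega$ be convex and $n\equiv1$. Under \eqref{eq:range} and \eqref{eq:res},
\[
\|\psi u_h\|\lesssim(\lambda h)^p\|u_h\|+\lambda^{-2}\|f\|+\lambda^{-1/2}\big(\|u_h\|_\Gamma+\lambda^{-1}\|g\|_\Gamma\big).
\]
\end{lemma}

\begin{proof}
We use Steps 1 and 2 with $w$ replaced by $1$. Fix a face $\Sigma$ and orient $s=s_\Sigma$ so that $\Omega\subset\{s<0\}$. Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set $v:=\vartheta(\lambda s)U$ and $G:=Lv$. Since $U=e$ in $\{s>0\}$, \eqref{eq:U} gives $\|G\|\lesssim\lambda^2(E+F)$.

The Fourier transform in the tangential variables satisfies $\partial_s^2\hat v-\alpha^2\hat v=\hat G$, with $\alpha^2=|\xi'|^2-k^2$. If $\alpha^2\geq\lambda^2/4$, then $\|\hat v\|_{L^2_s}\le4\lambda^{-2}\|\hat G\|_{L^2_s}$. Otherwise we use that $\hat v$ and $\hat G$ vanish for $s\geq1/\lambda$, and write
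\[
\hat v(s)=\int_0^\infty\frac{\sinh(\alpha r)}\alpha\,\hat G(s+r)\,dr,\qquad\Big|\frac{\sinh(\alpha r)}\alpha\Big|\le re^{\lambda r/2}.
\]
Young's convolution inequality then gives $\|e^{\lambda s}\hat v\|_{L^2_s}\le4\lambda^{-2}\|e^{\lambda s}\hat G\|_{L^2_s}\lesssim\lambda^{-2}\|\hat G\|_{L^2_s}$. By Plancherel's theorem, $\|v/\cosh(\lambda s)\|\lesssim E+F$.

In $\Omega$ we have $u=v-e$. Summing over the faces, we get $Y_\Gamma\lesssim E+F$. Together with \eqref{eq:E} and Young's inequality, this gives $Y_\Gamma\lesssim\epsilon Y+D$, as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{th:stab}}
We first recall a standard reduction. If every solution of \eqref{eq:gal} satisfies $\|u_h\|\le\mathcal K\|f\|$, then
\begin{equation}\label{eq:red}
\gamma_h^{-1}\lesssim1+k^2\mathcal K.
\end{equation}
Indeed, let $m:=1+\|n\|_{L^\infty}$ and $B_+:=B+mk^2(\cdot,\cdot)$, so that $\re B_+(v,v)\geq\|v\|_{H^1_k}^2$. Given $u_h\in V_h$, let $\delta$ be the norm of $B(u_h,\cdot)$ on $V_h$, and let $u_1\in V_h$ solve $B_+(u_1,\cdot)=B(u_h,\cdot)$. Then $\|u_1\|_{H^1_k}\le\delta$, and $u_h-u_1$ solves \eqref{eq:gal} with $f=mk^2u_1$. Hence $k\|u_h\|\le(1+mk^2\mathcal K)\delta$. The coercivity of $B_+$ gives $\|u_h\|_{H^1_k}\lesssim\delta+k\|u_h\|$, which proves \eqref{eq:red}.

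Now let $u_h$ solve \eqref{eq:gal}. Then \eqref{eq:res} holds with $g=iku_h$, so that $\beta\le2\|wu_h\|_\Gamma$. The imaginary part of \eqref{eq:gal} with $v_h=u_h$ gives
\begin{equation}\label{eq:im}
k\|u_h\|_\Gamma^2\le\|f\|\|u_h\|.
\end{equation}
Whenever Theorem \ref{th:carleman} applies, we may remove the weight at the cost of a factor $e^{C\tau}$:
\begin{equation}\label{eq:obs}
\|u_h\|^2\le e^{C\tau}\big(k^{-2}\|f\|^2+\|u_h\|_\Gamma^2+\lambda^{1/2}\|u_h\|_\Gamma\|\psi u_h\|\big).
\end{equation}
Since $\psi$ is bounded and $\lambda/k\le1+\tau$, \eqref{eq:im}, \eqref{eq:obs} and Young's inequality yield $\|u_h\|\le e^{C\tau}\|f\|$, with a larger $C$. By \eqref{eq:red},
\begin{equation}\label{eq:gen}
\gamma_h\gtrsim k^{-2}e^{-C\tau}.
\end{equation}
It remains to choose $\tau$. Note that $k^{4p+1}h^{4p}=X^2/k$.

\emph{Case (a).} Take $\tau:=1+C_1X^2$, with $C_1:=(3^{2p+1}/\epsilon_0)^2$. If $X^2/k\le1/C_1$, then $\lambda\le3k$ and
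\[
\lambda(\lambda h)^{2p}\le3^{2p+1}X\le\epsilon_0\tau^{1/2}.
\]
Thus \eqref{eq:range} holds, and \eqref{eq:gen} is the first assertion. If $\Omega$ is convex, Lemma \ref{lem:layer} and \eqref{eq:range} give
\[
\lambda^{1/2}\|\psi u_h\|\lesssim\tau^{1/4}\|u_h\|+k^{-1}\|f\|+\|u_h\|_\Gamma.
\]
Then \eqref{eq:obs} becomes $\|u_h\|^2\le e^{C\tau}(k^{-2}\|f\|^2+\|u_h\|_\Gamma^2)$. By \eqref{eq:im} we obtain $\|u_h\|\le k^{-1}e^{C\tau}\|f\|$, and \eqref{eq:red} gives the second assertion.

\emph{Case (b).} Take $\tau:=C_nk$. Condition \eqref{eq:range} holds when $X^2/k$ is small, and \eqref{eq:gen} gives the result.

\emph{Case (c).} We apply Theorem \ref{th:carleman} with wave number $0$, source $f+k^2nu_h$ and $g=iku_h$. Take $\tau:=C_2k^{4/3}$ with $C_2\geq1$. Condition \eqref{eq:range} now reads $\tau^{4p+1}h^{4p}\le\epsilon_0^2$, which is the hypothesis of (c) with $c$ small depending on $C_2$. As $k\le\tau$ and $\psi$ is bounded, we get
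\[
\tau^3\|wu_h\|^2\lesssim\|wf\|^2+k^4\|wu_h\|^2+\tau^4\|wu_h\|_\Gamma^2.
\]
For $C_2$ large, the second term on the right is absorbed. Then \eqref{eq:im} and \eqref{eq:red} give \eqref{eq:gen} as before. \qed

\subsection{Proof of Theorem \ref{th:trap}}
The proof uses a one-dimensional discrete solution that decays exponentially, constructed in Appendix \ref{app}.

\begin{lemma}\label{lem:1d}
Assume either that $\varrho\equiv1$, or that $p=1$ and $\varrho$ is a fixed positive Lipschitz function on $[0,1]$. Let $\kappa$ be large, let $t:=\kappa\ell>0$ be small, and let $0<s_*\le3/4$. There exist nodes $0=s_0<\dots<s_J$, with $s_{J-1}<s_*\le s_J$ and $s_{j+1}-s_j\in\{\ell/2,\ell\}$, a real continuous piecewise polynomial $y\neq0$ of degree $p$, and a number $q_J$, such that
\begin{equation}\label{eq:1d}
\int_0^{s_J}\varrho\,(y'v'-\kappa^2yv)=\kappa\varrho(s_J)q_Jv(s_J)
\end{equation}
for every continuous piecewise polynomial $v$ of degree $p$. The density $\mathfrak e:=y^2+\kappa^{-2}(y')^2$ satisfies $q_J^2\lesssim\mathfrak e(s_J^-)$ and
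\begin{equation}\label{eq:decay}
\mathfrak e(s')\le C\exp\big(-c\kappa t^{2p}(s'-s)\big)\,\mathfrak e(s),\qquad0\le s\le s'\le s_J.
\end{equation}
\end{lemma}

We take $\ell:=h/4$ and $\kappa$ comparable to $k$, so that $\kappa t^{2p}$ is comparable to $X$. If $c_0$ is small and $X_0$ is large, then $t$ and $\ell$ are small and $\kappa$ is large.

\emph{A cutoff argument.} Let $u\in V_h$, and let $\chi$ be a real Lipschitz function that vanishes on $\Gamma$, with $\|\nabla\chi\|_{L^\infty}\lesssim1$. Assume that $b(u,I_h(\chi v))=0$ for all $v\in V_h$. Let $G_0$ be the union of the elements on which $\chi\equiv1$, and $G_1$ the union of those on which $\chi$ is not constant. Since $I_h(\chi u)$ vanishes on $\Gamma$,
\begin{align*}
B(I_h(\chi u),v)&=b(I_h(\chi u),v)-b(u,I_h(\chi v))\\
&=(u\nabla\chi,\nabla v)-(\nabla u,v\nabla\chi)-b((1-I_h)(\chi u),v)+b(u,(1-I_h)(\chi v)).
\end{align*}
All four integrands vanish outside $G_1$. By Lemma \ref{lem:tools}(iv) and $kh\le1$, each term is $O(k^{-1}\|u\|_{H^1_k(G_1)}\|v\|_{H^1_k})$. Since $I_h(\chi u)=u$ on $G_0$, we deduce
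\begin{equation}\label{eq:cut}
\gamma_h\lesssim k^{-1}\,\|u\|_{H^1_k(G_1)}\big/\|u\|_{H^1_k(G_0)}.
\end{equation}

\emph{Rectangular elements.} Apply Lemma \ref{lem:1d} with $\varrho\equiv1$, $\kappa=k/\sqrt d$ and $s_*=3/4$. Extend the nodes and $y$ evenly to $I:=(-s_J,s_J)$. Complete the partition of $(-1,1)$ with intervals of length in $[\ell/2,\ell]$, and take the product mesh. Let $u\in V_h$ be equal to $y(x_1)\cdots y(x_d)$ on $I^d$. By \eqref{eq:1d} and $d\kappa^2=k^2$, we have $b(u,v)=0$ for every $v\in V_h$ that vanishes outside $I^d$.

Put $m:=\int_I\mathfrak e$. By \eqref{eq:decay},
\[
\int_{I\cap\{|s|\geq3/8\}}\mathfrak e+\mathfrak e(s_J^-)\lesssim e^{-cX}m.
\]
Taking $v=y$ in \eqref{eq:1d}, we see that $\int_Iy^2$ and $\kappa^{-2}\int_I(y')^2$ differ by $O(e^{-cX}m)$. Thus $\int_Iy^2\geq m/3$ if $X_0$ is large. With $Q:=[-3/8,3/8]^d$, it follows that
\[
\|u\|^2_{H^1_k(I^d\setminus Q)}\lesssim k^2e^{-cX}m^d,\qquad\|u\|^2_{H^1_k(Q)}\gtrsim k^2m^d.
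\]
Choose $\chi$ equal to $1$ on $[-1/2,1/2]^d$ and to $0$ outside $(-5/8,5/8)^d$. Then $Q\subset G_0$ and $G_1\subset I^d\setminus Q$, and \eqref{eq:cut} gives the result.

\emph{Triangular elements.} Apply Lemma \ref{lem:1d} twice, with $p=1$, $\kappa=k$, $s_*=1/4$, and with $\varrho(s)=\frac12\pm s$ for $s\le\frac13$, extended as a constant. Normalize both solutions by $y(0)=1$, as in the appendix, and place them on the two sides of the point $1/2$. We obtain nodes in an interval $[s_-,s_+]\supset[1/4,3/4]$ and a piecewise affine function $y$ such that
\begin{equation}\label{eq:radial}
\int_{s_-}^{s_+}(y'v'-k^2yv)\,s\,ds=0
\end{equation}
for all piecewise affine $v$ with $v(s_\pm)=0$. The density $\mathfrak e$ decays as in \eqref{eq:decay} on both sides of $1/2$.

Let $m:=\lceil2\pi/\ell\rceil$ and
\[
\mathfrak s(x):=\max_{1\le j\le m}\big(x_1\cos\tfrac{2\pi j}m+x_2\sin\tfrac{2\pi j}m\big).
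\]
The level set $\{\mathfrak s=s\}$ is a regular $m$-gon with side $s\ell(1+O(\ell))$. The polygons corresponding to the nodes, together with the rays through their vertices, divide the annulus $\{s_-\le\mathfrak s\le s_+\}$ into trapezoids. We cut each trapezoid along a diagonal, in a way that is invariant under the rotation by $2\pi/m$. The triangles obtained are uniformly shape-regular, with diameters in $[ch,h]$.

To mesh the rest of $\Omega$ we use a theorem of Chew \cite{Chew}. Suppose that the edges of a polygonal region, possibly with holes, have lengths in $[a,\sqrt3a]$, and that its vertices are at mutual distance at least $a$. Then the region has a triangulation without new boundary vertices, whose edges have lengths in $[a,2a]$ and whose angles are at least $30^\circ$. We apply this inside $\{\mathfrak s=s_-\}$, and also between $\{\mathfrak s=s_+\}$ and $\Gamma$ after subdividing the sides of the square. In each case $a$ is the side of the polygon.

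Let $u\in V_h$ be equal to $y\circ\mathfrak s$ on the annulus. This is possible because $\mathfrak s$ is affine on each trapezoid. We have $|\nabla\mathfrak s|=1$ and
\[
\int G(\mathfrak s(x))\,dx=2m\tan(\pi/m)\int G(s)\,s\,ds.
\]
Consider the $m$ nodal basis functions attached to one of the polygons inside the annulus. By symmetry, $b(u,\cdot)$ takes the same value on all of them. Their sum is $v\circ\mathfrak s$, where $v$ is a one-dimensional hat function, so this value is zero by \eqref{eq:radial}.

Choose $\chi$ equal to $1$ where $|\mathfrak s-\frac12|\le\frac18$ and to $0$ where $|\mathfrak s-\frac12|\geq\frac3{16}$. Then $G_0\supset\{|\mathfrak s-\frac12|\le\frac1{20}\}$, while $G_1$ lies in the part of the annulus where $|\mathfrak s-\frac12|\geq\frac1{10}$. Since $|\nabla u|^2+k^2u^2=k^2\,\mathfrak e\circ\mathfrak s$, the result follows from \eqref{eq:decay} and \eqref{eq:cut}. \qed

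\section{Comments}\label{sec:com}
Corollary \ref{cor} identifies the threshold for stability, but not the exact rate of deterioration beyond it. For $X_0\le X\le c\sqrt k$, the worst value of $k\gamma_h$ lies between $ce^{-CX^2}$ and $Ce^{-cX}$. We do not know which exponent is correct. For simplicial meshes, the upper bound is proved only when $p=1$ and $d=2$.

We also leave open whether the Galerkin matrix can be singular when $kh$ is small and $k^{4p+1}h^{4p}$ is large. Moreover, Theorem \ref{th:stab} concerns solvability and stability only. When $X$ is large, one should expect the discrete solution to be polluted.

Finally, the proof uses the impedance condition on the whole of $\Gamma$. Sound-soft obstacles would require a version of Theorem \ref{th:carleman} without observation on part of the boundary.

\appendix
\section{Proof of Lemma \ref{lem:1d}}\label{app}

\subsection{Transfer across one element}
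Assume first that $\varrho\equiv1$, and rescale an element to $[0,t]$ with wave number $1$. Given $(y_0,q_0)=r(\cos\theta,-\sin\theta)$, we look for $y\in P_p$ and $q_1\in\R$ such that
\begin{equation}\label{eq:elem}
y(0)=y_0,\qquad\int_0^t(y'v'-yv)=q_1v(t)-q_0v(0),\quad\forall v\in P_p.
\end{equation}
Testing with $v=1-x/t$ gives $y'(0)=q_0+O(t\|y\|_{C^p})$. If $p\geq2$, testing with polynomials that vanish at both ends shows that $-y''$ is the projection of $y$ onto $P_{p-2}$ for the measure $x(t-x)\,dx$. By scaling,
\[
y^{(j+2)}(0)=-y^{(j)}(0)+O(t\|y\|_{C^p}),\qquad0\le j\le p-2.
\]
For $t$ small we deduce that $\|y\|_{C^p}\lesssim r$. Hence the square system \eqref{eq:elem} is uniquely solvable, and
\begin{equation}\label{eq:der}
y^{(j)}(0)=r\cos(\theta+j\pi/2)+O(rt),\qquad0\le j\le p.
\end{equation}
In particular, $y^2+(y')^2=r^2(1+O(t))$ on the element.

Write $(y(t),q_1)=r_1(\cos\theta_1,-\sin\theta_1)$, and let $z(x):=\cos(x+\alpha)$. Let $\Pi$ be the $L^2(0,t)$ projection onto $P_{p-1}$, and define $v\in P_p$ by $v(0)=z(0)$ and $v'=\Pi z'$. Then $v(t)=z(t)$ and $\int_0^ty'(z-v)'=0$. We subtract \eqref{eq:elem} from the identity $\int_0^t(y'z'-yz)=[yz']_0^t$. If $\mathcal Y$ is a primitive of $y$, this gives
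\[
r_1\sin(\theta_1-t-\alpha)-r\sin(\theta-\alpha)=-\int_0^ty(z-v)=\int_0^t(1-\Pi)\mathcal Y\,(1-\Pi)z'.
\]
By Taylor's formula, the last integral equals
\[
c_pt^{2p+1}y^{(p-1)}(0)z^{(p+1)}(0)+O(rt^{2p+2}),
\]
where $c_p>0$ is the squared distance in $L^2(0,1)$ from $x^p/p!$ to $P_{p-1}$. We use \eqref{eq:der}, and take $\alpha=\theta$ and $\alpha=\theta-\pi/2$. With a suitable determination of $\theta_1$, we obtain
\begin{equation}\label{eq:step}
\theta_1=\theta+t+O(t^{2p+1}),\qquad\log\frac{r_1}r=(-1)^p\frac{c_p}2t^{2p+1}\sin2\theta+O(t^{2p+2}).
\end{equation}

Now let $p=1$ and let $\varrho$ be Lipschitz. We replace the equation in \eqref{eq:elem} by
\[
\int_0^t\varrho(y'v'-yv)=\varrho(t)q_1v(t)-\varrho(0)q_0v(0).
\]
On the element, $\varrho/\varrho(0)=1+O(t/\kappa)$. Testing with $v=1-x/t$ and $v=1$, we see that $y'$, $y(t)$ and $q_1$ change by $O(rt/\kappa)$. Hence \eqref{eq:step} remains valid with additional errors $O(t/\kappa)$.

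\subsection{Choice of the nodes}
We start at $s_0=0$ with $r_0=1$ and $\theta_0=0$, so that $y(0)=1$ and $q_0=0$. Given $\theta_j$, we choose the rescaled length $t_j=\kappa(s_{j+1}-s_j)$ of the next element by
\[
t_j:=\begin{cases}t,&\text{if }(-1)^p\sin2\theta_j<0,\\t/2,&\text{otherwise},\end{cases}
\]
and we solve the element problem. We stop at the first node $s_J\geq s_*$. Summing the element equations gives \eqref{eq:1d}. Moreover, $\mathfrak e$ is comparable to $r_j^2$ on the two elements adjacent to $s_j$, and so $q_J^2\lesssim\mathfrak e(s_J^-)$.

Define
\[
\Phi(\theta):=\min\{(-1)^p\sin2\theta,0\}+4^{-p}\max\{(-1)^p\sin2\theta,0\}.
\]
This function is Lipschitz and $\pi$-periodic, and its mean $\bar\Phi$ is negative. By \eqref{eq:step},
\[
\log\frac{r_{j+1}}{r_j}=\frac{c_p}2t^{2p}\,t_j\big(\Phi(\theta_j)+O(t)\big)+O(t_j/\kappa),\qquad\theta_{j+1}-\theta_j=t_j\big(1+O(t+\kappa^{-1})\big).
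\]
Comparing a Riemann sum with the integral of $\Phi$, we find for $i<i'$ that
\[
\sum_{j=i}^{i'-1}t_j\Phi(\theta_j)=\big(\bar\Phi+O(t+\kappa^{-1})\big)\kappa(s_{i'}-s_i)+O(1).
\]
The errors $O(t_j/\kappa)$ add up to $O(1)$. For $t$ small and $\kappa$ large, it follows that
\[
\log(r_{i'}/r_i)\le-c\kappa t^{2p}(s_{i'}-s_i)+C,
\]
which proves \eqref{eq:decay}. \qed

\end{document}
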